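\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\size}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Optimal Online Algorithms for\\ Dynamic Vector Bin Packing in the Cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cloud service must assign each arriving job to a server with enough of each of $d$ resources, and it pays for a server as long as the server is busy. Minimizing this payment is the MinUsageTime Dynamic Vector Bin Packing (DVBP) problem. If $\mu$ is the ratio between the longest and the shortest job duration, the best known competitive ratios are $O(\mu d)$ when durations are unknown and $O(d\sqrt{\log\mu})$ when they are revealed on arrival. No Any Fit algorithm can beat $\mu d$.

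We show that the optimal competitive ratio with unknown durations is $\Theta(\mu+d)$. The algorithm is deterministic and does not know $\mu$, and the lower bound holds for all randomized algorithms. For every fixed $d$ we also identify the leading constant. The optimal ratio is $(c_d+o(1))\mu$, where $c_d$ is the optimal ratio for packing splittable vectors online; in particular $c_2=4/3$ and $c_d\le e$ for all $d$. With known durations, we show that the optimal randomized ratio is $\Theta(d+\min\{\sqrt{d\log\mu},\,\log\mu/\log\log\mu\})$, and we give a deterministic $O(d+\sqrt{d\log\mu})$-competitive algorithm. Our main tool is a deterministic online rounding procedure for vectors whose $L_1$ norm is below a constant that does not depend on $d$.
\end{abstract}

\section{Introduction}
In bin packing, items are to be placed in as few unit-capacity bins as possible. In dynamic bin packing \cite{CGJ83} the items also leave. Li, Tang, and Cai \cite{LTC14} proposed charging a dynamic packing for the total time during which its bins are non-empty. In this \emph{MinUsageTime} problem, each item is placed when it arrives and is never moved.

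\paragraph{Resource allocation in the cloud.} The objective is the electricity bill of a provider that places virtual machines on physical servers. It is also the rental bill of a company that runs game sessions on hired servers. In both cases a job needs several resources at once, such as processors, memory and bandwidth. Murhekar, Arbour, Mai, and Rao \cite{MAMR23} therefore introduced \emph{MinUsageTime Dynamic Vector Bin Packing} (DVBP), in which sizes are $d$-dimensional vectors. An algorithm is \emph{clairvoyant} if it learns the duration of an item on arrival, and \emph{non-clairvoyant} otherwise. Its competitive ratio (CR) is expressed through $d$ and the max/min duration ratio $\mu$.

Each parameter is fairly well understood by itself. For $d=1$, a deterministic non-clairvoyant algorithm has CR at least $\mu$ \cite{LTC14,KL15}, and First Fit achieves $\mu+3$ \cite{RTLC17}. With clairvoyance, the optimal deterministic CR for $d=1$ is $\Theta(\sqrt{\log\mu})$ \cite{AV19}. For $\mu=1$, the problem contains online vector bin packing, where First Fit has CR $O(d)$ \cite{GGJY76} and every algorithm has CR $\Omega(d/\log^2 d)$ \cite{ACKS13,BCEL21}.

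\paragraph{Combining duration and dimension.} In the known upper bounds for DVBP, the two losses multiply. Murhekar et al.\ \cite{MAMR23} proved the bounds $(\mu+2)d+1$ for First Fit, $2\mu d+1$ for Next Fit and $(2\mu+1)d+1$ for Move To Front. They also proved a lower bound of $(\mu+1)d$ for \emph{Any Fit} algorithms, which open a bin only when the item fits in no open bin. They asked for algorithms with a better CR, already for $d=2$, and for a study of the clairvoyant problem.

Li, Masoori, Narayanan, and Pankratov \cite{LMNP24} then showed how to lift a one-dimensional algorithm to $d$ dimensions at the price of a factor $d$, which gives a clairvoyant CR of $O(d\sqrt{\log\mu})$. They also gave a non-clairvoyant lower bound of $\widetilde\Omega(\mu d)$ for all algorithms. That bound requires $\mu\le\log d-2$, and in this range $\mu d$ and $\mu+d$ agree up to a logarithm. The further algorithms analyzed by Lee and Tang \cite{LT26} include Round Robin Next Fit and Greedy, whose CR is again $\Theta(\mu d)$. It has remained open whether the product is a feature of the problem or only of these algorithms.

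\subsection{Our Contributions}
We show that the product can be avoided, and we determine the optimal competitive ratios. Table~\ref{tab:results} compares our bounds with the earlier ones. Throughout, $L=\lfloor\log\mu\rfloor+1$.

\begin{itemize}[leftmargin=*]
\item The optimal non-clairvoyant CR is $\Theta(\mu+d)$ for all $\mu$ and $d$, with or without randomization (Theorems~\ref{thm:epoch}, \ref{thm:lb-mu} and~\ref{thm:lb-d}). When $\mu=d$, our algorithm improves quadratically on every Any Fit algorithm. It needs no information about durations.

\item More precisely, the optimal non-clairvoyant CR lies between $c_d\mu$ and $c_d\mu+O(\mu^{3/4}d^{1/4}+d)$, where $c_d\le e$ is the optimal ratio for packing splittable vectors online. Thus for every $d\ge2$, all Any Fit algorithms are suboptimal once $\mu$ is large. For $d=2$, the case singled out in \cite{MAMR23}, the answer is $(4/3+o(1))\mu$.

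\item The optimal randomized clairvoyant CR is $\Theta(d+\min\{\sqrt{dL},\,L/\log(2L)\})$ for all $\mu$ and $d$ (Theorems~\ref{thm:hybrid}, \ref{thm:class}, \ref{thm:lb-d} and~\ref{thm:lb-clair}). A deterministic algorithm achieves $O(d+\sqrt{dL})$. This is optimal up to a constant factor unless $d<L<d\log^2d$, where we leave a gap of $O(\sqrt{\log d})$ for deterministic algorithms.
\end{itemize}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c||c|}\hline
\textbf{Setting} & \textbf{Earlier lower} & \textbf{Earlier upper} & \textbf{This paper}\\\hline\hline
Non-clairvoyant & $\mu$, $\widetilde\Omega(d)$ & $(\mu+2)d+1$ & $\Theta(\mu+d)$\\\hline
\quad with $d$ fixed, $\mu\to\infty$ & $\mu$ & $(d+o(1))\mu$ & $(c_d+o(1))\mu$\\\hline
Clairvoyant, randomized & $\widetilde\Omega(d)$ & $O(d\sqrt L)$ & $\Theta\big(d+\min\{\sqrt{dL},\frac{L}{\log(2L)}\}\big)$\\\hline
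Clairvoyant, deterministic & $\Omega(\sqrt L)$, $\widetilde\Omega(d)$ & $O(d\sqrt L)$ & $O(d+\sqrt{dL})$\\\hline
\end{tabular}
\caption{Bounds on the optimal competitive ratio for DVBP. The earlier bounds are from \cite{LTC14,KL15,ACKS13,AV19,MAMR23,LMNP24}.}\label{tab:results}
\end{table}

The two losses add because they are caused by different items. Items whose $L_1$ norm exceeds a constant can each be given a bin of their own. This costs $O(d)\cdot\opt$, whatever the durations are. We prove that the remaining items can be packed online in a number of bins proportional to their load in the busiest dimension, plus $O(d)$ (Theorem~\ref{thm:round}). We restart this packing from time to time, so that only a constant number of runs have active items at any moment. Then the proportional term is multiplied by $\mu$, but the additive term is not.

\subsection{Further Related Work}
The closest predecessor of Theorem~\ref{thm:round} is due to Azar, Cohen, Fiat, and Roytman \cite{ACFR16}. They introduced the splittable model and gave an $e$-competitive algorithm for it. By rounding, they obtained the ratio $(1+\eps)e$ for vectors with coordinates $O(\eps^2/\log d)$. We follow their plan of splitting and then rounding. Their threshold shrinks with $d$, and giving each larger item its own bin would cost a factor of order $d\log d$. Our threshold is an absolute constant, imposed on the $L_1$ norm. Offline rounding guarantees in terms of $L_1$ norms are known for packing integer programs \cite{CQT19}. Our potential function is a pessimistic estimator in the sense of Raghavan \cite{Rag88}.

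For the clairvoyant problem with $d=1$, Ren and Tang \cite{RT16} classified items by duration, and Azar and Vainstein \cite{AV19} combined such a classification with a shared pool of bins. We use both ideas. Predictions of lifetimes and of future load are studied in \cite{BFMMN21}.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:round} develops the rounding procedure. Sections~\ref{sec:nonclair} and~\ref{sec:clair} give the non-clairvoyant and clairvoyant algorithms. Section~\ref{sec:lb} contains the lower bounds, and Section~\ref{sec:conclusion} lists open questions.

\section{Notation and Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$. The all-ones vector is $\one$, and vectors are compared coordinatewise. The length of a finite union of intervals $J$ is $\ell(J)$. All constants hidden in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

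\subsection{Problem Definition}
\paragraph{Problem Instance.} An instance is a finite list $\R$ of items. Item $r$ has a size $\size(r)\in[0,1]^d$ and is \emph{active} during a half-open interval $I(r)$ that begins at its arrival time $a(r)\ge0$. Its \emph{duration} $\ell(I(r))$ lies in $[1,\mu]$. Items are presented one at a time in order of arrival, even when their arrival times are equal. For $R\subseteq\R$, let $\size(R)=\sum_{r\in R}\size(r)$ and $\spn(R)=\ell(\bigcup_{r\in R}I(r))$. We call $\norm{\size(R)}_\infty$ the \emph{load} of $R$.

\paragraph{Problem Objective.} An online algorithm $\A$ irrevocably assigns each item to a bin, so that the active items of every bin always have load at most $1$. Its cost $\cost(\A,\R)$ is the sum, over all bins, of the span of the items in the bin. Reusing a bin that has become empty is therefore the same as opening a new one. Unless stated otherwise, an algorithm may know the range $[1,\mu]$.

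\paragraph{Competitive Ratio.} Let $\opt(\R,t)$ be the least number of bins that can hold the items active at time $t$. As in \cite{MAMR23}, the benchmark is $\opt(\R)=\int\opt(\R,t)\,dt$. An algorithm is $\rho$-competitive if $\E[\cost(\A,\R)]\le\rho\cdot\opt(\R)$ for every fixed $\R$.

\subsection{Splitting Algorithms}\label{sec:split}
A \emph{splitting algorithm} \cite{ACFR16} receives vectors $\mathbf v_1,\mathbf v_2,\dots\in\mathbb R_{\ge0}^d$ online, and these vectors never depart. For each $\mathbf v_n$ it deterministically chooses fractions $y_{n,b}\ge0$ for the bins $b=1,2,\dots$, with $\sum_by_{n,b}=1$. It must maintain $\sum_ny_{n,b}\mathbf v_n\le\one$ for every $b$. The algorithm has \emph{ratio} $c$ if there is a constant $\beta$ such that, on every sequence of load $V$, it only uses bins $b\le cV+\beta$. Let $c_d$ be the infimum of the achievable ratios. Clearly $c_d\ge c_1=1$.

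We may always assume that $\beta\le2$. To see this, multiply all vectors by an integer $k\ge\beta$, run the algorithm, and merge each block of $k$ consecutive bins into one. The result is feasible for the original vectors and uses at most $\lceil(ckV+\beta)/k\rceil\le cV+2$ bins.

For $z\ge0$, let $m=\max\{1,\lceil z\rceil\}$. The \emph{harmonic distribution} $H(z)$ gives mass $1/b$ to $b=m,m+1,\dots$ until the total reaches $1$, with the last mass truncated. Since $\sum_{b=m}^{\lfloor em\rfloor}1/b\ge1$, every $b$ in its support satisfies
\begin{equation}\label{eq:harmonic}
z\le b\le e\cdot\max\{1,\lceil z\rceil\}.
\end{equation}
Suppose we split each vector according to $H(V)$, where $V$ is the load so far, including that vector. Then bin $b$ receives at most a $1/b$ fraction of a set of vectors of load at most $b$, so the packing is feasible. This recovers the bound $c_d\le e$ of \cite{ACFR16}. It is also known that $c_2=4/3$ \cite{ACFR16} and that $c_d\to e$ as $d\to\infty$ \cite{ACR17}. Our proofs do not use these last two facts.

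\subsection{Bounds on the Optimum Cost}
The following are slight variants of the lower bounds in \cite{MAMR23}.
\begin{lemma}\label{lem:opt} For every $R\subseteq\R$ and every interval $J$:
\begin{enumerate}
\item[(i)] $\big\lVert\sum_{r\in R}\ell(I(r)\cap J)\,\size(r)\big\rVert_\infty\le\int_J\opt(\R,t)\,dt$;
\item[(ii)] $\sum_{r\in\R}\norm{\size(r)}_1\cdot\ell(I(r))\le d\cdot\opt(\R)$;
\item[(iii)] $\spn(\R)\le\opt(\R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each dimension, the items active at time $t$ have total size at most $\opt(\R,t)$. Integrating over $J$ gives (i). Integrating over all times and adding up the dimensions gives (ii). Part (iii) holds because an active item needs a bin.
\end{proof}

We also need a standard upper bound, proved in Appendix~\ref{app:offline}.
\begin{proposition}\label{prop:offline}
A set of vectors of load $V$, with all coordinates at most $\sigma<1/d$, can be packed offline in at most $V/(1-d\sigma)+1$ bins.
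\end{proposition}

\section{Upper Bound on the Number of Bins for Light Items}\label{sec:round}
Fix $\eps\in(0,1/6]$. Let $i_0$ be the least positive integer with $4(i_0+1)2^{-i_0}\le\eps^2$, and let $\delta=2^{-i_0}$. Then $i_0\ge2$, $\delta\le\eps/12$ and $1/\delta=O(\eps^{-3})$. An item is \emph{light} if $\norm{\size(r)}_1\le\delta$, and \emph{heavy} otherwise. In this section we ignore departures.

\begin{theorem}\label{thm:round}
Given a splitting algorithm of ratio $c\le3$, there is a deterministic online algorithm, Balanced Fit, that packs every list of light items of load $V$ in at most $(c+O(\eps))V+O(d/\eps^2)$ bins.
\end{theorem}

The difficulty in rounding is that a few large coordinates can fill one dimension of a bin. That bin then refuses every item that needs even a tiny amount of this dimension, and a light item may have $d$ tiny coordinates. We therefore track each order of magnitude separately. A coordinate of size $s$ will then exclude only an $O(s)$ fraction of the bins, apart from an additive term.

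A \emph{type} is a pair $u=(j,i)$ with $j\in[d]$ and $i\ge i_0$. A light item $r$ \emph{has type} $(j,i)$ if $2^{-i-1}<\size(r)_j\le2^{-i}$, so it has one type for each non-zero coordinate. Put $w_{r,u}=2^i\size(r)_j\le1$ if $r$ has type $u$, and $w_{r,u}=0$ otherwise.

Each item $r$ will be given a \emph{quota} $x_{r,b}\ge0$ in each bin $b$. Let $z_{r,b}\in\{0,1\}$ indicate whether $r$ is placed in $b$. For a set $R$ of processed items, define
\begin{equation}\label{eq:phi}
\phi_{b,u}(R)=\prod_{r\in R}\frac{1+\eps w_{r,u}z_{r,b}}{1+\eps w_{r,u}x_{r,b}}.
\end{equation}
This is large when $b$ has received much more than its quota of type $u$. With respect to $R$, we say that $b$ is \emph{saturated} for $u=(j,i)$ if $\phi_{b,u}(R)\ge4^i$. It is \emph{blocked} for an item if it is saturated for one of the item's types. The next lemma says that avoiding blocked bins is enough to respect the capacities.

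\begin{lemma}\label{lem:fit}
Let $R$ be a list of light items and let $b$ be a bin. Suppose that
\begin{enumerate}
\item[(a)] $\sum_{r\in R}x_{r,b}\,\size(r)\le(1-2\eps)\one$, and
\item[(b)] if $r\in R$ is placed in $b$, then $b$ is not blocked for $r$ with respect to the items of $R$ preceding $r$.
\end{enumerate}
Then the items of $R$ placed in $b$ have load at most $1$.
\end{lemma}
\begin{proof}
Fix $u=(j,i)$. Along the list, $\phi_{b,u}$ increases only when an item of type $u$ is placed in $b$, and then by a factor of at most $2$. By (b), $\phi_{b,u}(R)\le2\cdot4^i\le e^{2i}$. We have $\ln(1+t)\ge t/(1+\eps)$ for $t\in[0,\eps]$, and $\ln(1+t)\le t$ for all $t\ge0$. Taking logarithms in \eqref{eq:phi} thus gives
\[
\frac{1}{1+\eps}\sum_{r\in R}w_{r,u}z_{r,b}\le\sum_{r\in R}w_{r,u}x_{r,b}+\frac{2i}{\eps}.
\]
Multiply by $2^{-i}$ and sum over $i\ge i_0$. Note that $\sum_i2^{-i}w_{r,(j,i)}=\size(r)_j$ and $\sum_{i\ge i_0}2i\,2^{-i}=4(i_0+1)2^{-i_0}\le\eps^2$. Using (a), we get
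\[
\sum_{r\in R}z_{r,b}\,\size(r)_j\le(1+\eps)(1-2\eps+\eps)\le1.\qedhere
\]
\end{proof}

\paragraph{The Balanced Fit algorithm.} Let $M=\lceil6d/\eps\rceil$. Partition the bins into consecutive groups $G_1,G_2,\dots$ with $|G_g|=gM$. We write $\phi_{b,u}$ for the value of \eqref{eq:phi} on all the items processed so far. For each group $g$ and type $u=(j,i)$, let
\[
W_{g,u}=\prod_{b\in G_g}\big(1-2^{-i}+2^{-i}\phi_{b,u}\big),
\qquad\text{and let}\qquad
\Psi=\sum_{g\ge1}\ \sum_{u=(j,i)}\frac{W_{g,u}}{d\,2^{g+i}}.
\]
Initially every $W_{g,u}$ equals $1$, so $\Psi\le1$. Each item changes only finitely many terms. An arriving item $r$ is handled as follows.
\begin{enumerate}
\item Give the vector $\size(r)/(1-3\eps)$ to the splitting algorithm, and obtain fractions $y_{r,b}$.
\item Let $p_{r,g}=\sum_{b\in G_g}y_{r,b}$. For every $b\in G_g$, set $x_{r,b}=p_{r,g}/((1-\eps)|G_g|)$.
\item Call a bin a \emph{candidate} if it is not blocked for $r$ and lies in a group with $p_{r,g}>0$. Place $r$ in the candidate that minimizes the resulting value of $\Psi$.
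\end{enumerate}
We first show that a small potential leaves many candidates.

\begin{claim}\label{clm:blocked}
If $\Psi\le1$, then for every light item $r$, at most $\eps|G_g|$ bins of each group $G_g$ are blocked.
\end{claim}
\begin{proof}
Let $u=(j,i)$ be a type of $r$ and put $\eta=2^{-i}$, so that $\eta<2\size(r)_j$. Suppose that $n$ bins of $G_g$ are saturated for $u$. Each of them contributes a factor of at least $\eta4^i=2^i$ to $W_{g,u}$. Every other bin contributes at least $1-\eta\ge2^{-2\eta}$. On the other hand, $\Psi\le1$ implies $W_{g,u}\le d2^{g+i}$. Hence
\[
in-2\eta|G_g|\le\log d+g+i.
\]
Now $\log d=i+\log(\eta d)\le i+\eta d\le i+\eta|G_g|$. Substituting and dividing by $i\ge1$ gives
\[
n\le2+g+3\eta|G_g|\le3g+6\size(r)_j|G_g|.
\]
We sum over the at most $d$ types of $r$. The number of blocked bins is at most $3gd+6\delta|G_g|$, and each of these two terms is at most $\eps|G_g|/2$.
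\end{proof}

\begin{claim}\label{clm:potential}
If $\Psi\le1$ when $r$ arrives, then there is a candidate for which $\Psi$ does not increase.
\end{claim}
\begin{proof}
Choose group $g$ with probability $p_{r,g}$, and then choose a uniformly random unblocked bin in it. By Claim~\ref{clm:blocked} this is well defined, and each bin $b$ is chosen with some probability $q_b\le x_{r,b}$. It suffices to show that no $W_{g,u}$ increases in expectation.

Fix $g$ and $u=(j,i)$, and write $\eta=2^{-i}$ and $w=w_{r,u}$. In terms of the values before $r$ is processed, define
\[
\phi'_b=\frac{\phi_{b,u}}{1+\eps wx_{r,b}},\qquad f_b=1-\eta+\eta\phi'_b,\qquad\theta_b=\eta\eps w\phi'_b.
\]
The old factor of $b$ in $W_{g,u}$ is $f_b+x_{r,b}\theta_b$. The new factor is $f_b+\theta_b$ if $b$ is chosen, and $f_b$ otherwise. Only one bin is chosen, so the expected new value of $W_{g,u}$ is
\[
\Big(\prod_{b\in G_g}f_b\Big)\Big(1+\sum_{b\in G_g}\frac{q_b\theta_b}{f_b}\Big)
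\le\prod_{b\in G_g}f_b\Big(1+\frac{x_{r,b}\theta_b}{f_b}\Big).
\]
The right-hand side is the old value.
\end{proof}

By induction, $\Psi\le1$ at all times and a candidate always exists. Condition (b) of Lemma~\ref{lem:fit} holds by construction. Condition (a) follows from the feasibility of the splitting algorithm, since for $b\in G_g$,
\[
\sum_rx_{r,b}\,\size(r)=\frac{1}{(1-\eps)|G_g|}\sum_{b'\in G_g}\sum_ry_{r,b'}\,\size(r)\le\frac{1-3\eps}{1-\eps}\one\le(1-2\eps)\one.
\]
So the packing is feasible, and it remains to count the bins. The splitting algorithm only uses bins $b\le N:=cV/(1-3\eps)+2$. If $G_g$ is the last group containing such a bin, then $Mg(g-1)/2<N$. Therefore
\[
|G_g|\le M+\sqrt{2NM}\le M+\eps N+M/(2\eps).
\]
Balanced Fit uses at most $N+|G_g|=(c+O(\eps))V+O(d/\eps^2)$ bins, which proves Theorem~\ref{thm:round}.

\section{Upper Bound on the Non-Clairvoyant Competitive Ratio}\label{sec:nonclair}
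We can now prove our main upper bound.

\begin{theorem}\label{thm:epoch}
There are deterministic non-clairvoyant algorithms for DVBP with competitive ratio
\begin{enumerate}
\item[(i)] $O(\mu+d)$, using no knowledge of the range of durations;
\item[(ii)] $c_d\mu+O(\mu^{3/4}d^{1/4}+d)$, given the range $[1,\mu]$.
\end{enumerate}
\end{theorem}

Both algorithms follow one scheme, which we call \emph{Epoch Fit}. Every heavy item gets a bin of its own. By Lemma~\ref{lem:opt}(ii), these bins cost
\begin{equation}\label{eq:heavy}
\sum_{r\text{ heavy}}\ell(I(r))\le\frac1\delta\sum_{r\in\R}\norm{\size(r)}_1\cdot\ell(I(r))\le\frac d\delta\cdot\opt(\R).
\end{equation}
The light items are divided into consecutive sublists $R_1,R_2,\dots$, called \emph{epochs}. Each epoch is packed into its own bins by a fresh run of Balanced Fit, which ignores departures. Let $V_k=\norm{\size(R_k)}_\infty$, and write the bound of Theorem~\ref{thm:round} as $\alpha V+\beta$. The two algorithms differ in their parameters and in how they end an epoch.

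\paragraph{Epochs defined by departures.} For part (i), take $\eps=1/6$ and the harmonic splitting algorithm, so that $\alpha=O(1)$ and $\beta=O(d)$. The first light item starts epoch $1$. A later light item joins the current epoch if some item of an earlier epoch is still active. Otherwise it starts a new epoch.

\begin{claim}\label{clm:epoch1}
We have $\spn(R_k)\le2\mu$ for all $k$. Moreover, each of $\sum_kV_k$ and $\sum_k\spn(R_k)$ is at most $2\,\opt(\R)$.
\end{claim}
\begin{proof}
Let $T_k$ be the time at which epoch $k$ starts, with $T_k=\infty$ if it never does. All items of earlier epochs have departed by time $T_k+\mu$. So every item of $R_k$ arrives before $T_k+\mu$, which gives the first statement.

Epoch $k+2$ cannot start while an item of $R_k$ is active. Hence $I(r)\subseteq J_k:=[T_k,T_{k+2})$ for all $r\in R_k$. Durations are at least $1$, so Lemma~\ref{lem:opt}(i) gives $V_k\le\int_{J_k}\opt(\R,t)\,dt$. Every time instant lies in at most two of the intervals $J_k$. This proves the bound on $\sum_kV_k$, and it also shows that $\sum_k\spn(R_k)\le2\,\spn(\R)\le2\,\opt(\R)$.
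\end{proof}

The light items therefore cost at most $\sum_k(\alpha V_k+\beta)\spn(R_k)\le(4\alpha\mu+2\beta)\opt(\R)$. Together with \eqref{eq:heavy}, this proves part (i).

\paragraph{Epochs defined by the growth of the load.} For part (ii), take $\eps=\min\{1/6,(d/\mu)^{1/4}\}$ and a splitting algorithm of ratio $c_d+\eps$. Then $\alpha=c_d+O(\eps)$ and $\beta=O(d/\eps^2)$. Let $D=\lceil\eps\mu\rceil$.

An epoch now consists of the light items that arrive in an interval $[T,T')$ with integer endpoints, and it may be empty. The first interval starts at $0$, and each later one starts where the previous one ends. Given $T$, let $U(t)$ be the load of the light items that arrive in $[T,t)$. The epoch ends at the first integer $T'\ge T+D$ with
\begin{equation}\label{eq:cut}
U(T')\le(1+\eps)\,U(T'-1).
\end{equation}
Such a time exists because the input is finite.

\begin{claim}\label{clm:epoch2}
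$\sum_kV_k\le(1+\eps)\opt(\R)$.
\end{claim}
\begin{proof}
Let $[T,T')$ be the interval of epoch $k$. An item arriving in $[T,T'-1)$ is active for at least one unit of time within $[T,T')$. By \eqref{eq:cut} and Lemma~\ref{lem:opt}(i), $V_k=U(T')\le(1+\eps)\int_T^{T'}\opt(\R,t)\,dt$. The intervals of different epochs are disjoint.
\end{proof}

\begin{claim}\label{clm:epoch3}
The bins of epoch $k$ cost at most $\alpha(\mu+D+1+1/\eps)V_k+\beta\cdot\spn(R_k)$.
\end{claim}
\begin{proof}
For an integer $n$ with $T<n\le T'$, the epoch uses at most $\alpha U(n)+\beta$ bins during $[n-1,n)$. It uses at most $\alpha V_k+\beta$ bins during $[T',T'+\mu)$. It uses no bins when none of its items is active. So its cost is at most
\[
\alpha\Big(\sum_{n=T+1}^{T'}U(n)+\mu V_k\Big)+\beta\cdot\spn(R_k).
\]
For $T+D\le n<T'$ the test \eqref{eq:cut} failed, so $U(n)>(1+\eps)U(n-1)$. These terms of the sum grow geometrically, and they add up to at most $(1+1/\eps)V_k$. Each of the other $D$ terms is at most $V_k$.
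\end{proof}

An epoch that has an active item at time $t$ either contains $t$ or ended in $(t-\mu,t]$. There are at most $\mu/D+2\le1/\eps+2$ such epochs, so $\sum_k\spn(R_k)\le(1/\eps+2)\opt(\R)$. By \eqref{eq:heavy} and Claims~\ref{clm:epoch2} and~\ref{clm:epoch3}, the competitive ratio is at most
\[
\alpha(1+\eps)\Big(\mu+D+1+\frac1\eps\Big)+\beta\Big(\frac1\eps+2\Big)+\frac d\delta
=c_d\mu+O\Big(\eps\mu+\frac d{\eps^3}\Big).
\]
Our choice of $\eps$ gives part (ii), completing the proof of Theorem~\ref{thm:epoch}.

\section{Upper Bounds on the Clairvoyant Competitive Ratio}\label{sec:clair}
We give two algorithms. The first is the Hybrid algorithm of Azar and Vainstein \cite{AV19}, with thresholds that grow with $d$.

\begin{theorem}\label{thm:hybrid}
There is a deterministic clairvoyant algorithm for DVBP with competitive ratio at most $15\sqrt{dL}+12d+1$. It does not need to know $\mu$.
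\end{theorem}
\begin{proof}
Treat each item as one-dimensional, with size $\norm{\size(r)}_\infty$. A packing that is feasible for these sizes is feasible for the vectors. For $0\le i<L$, \emph{batch} $(i,k)$ consists of the items with duration in $[2^i,2^{i+1})$ that arrive in $[k2^i,(k+1)2^i)$. They are active only within $[k2^i,(k+3)2^i)$.

Let $\tau_i=\min\{1/2,\sqrt{d/(i+1)}\}$. When an item arrives, compute the total size of its batch so far, including the item itself. If this is at most $\tau_i$, pack the item by First Fit in a pool of bins shared by all batches, trying only non-empty bins before opening a new one. Otherwise pack it by First Fit, ignoring departures, in bins private to its batch.

At any time, at most three batches for each $i$ have active items. So the active items of the shared pool have total size at most $3\sum_{i<L}\tau_i\le6\sqrt{dL}$. A shared bin is opened only when all non-empty shared bins are more than half full. Hence the shared pool costs at most $(12\sqrt{dL}+1)\spn(\R)$.

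A batch of total size $\sigma$ has private bins only if $\sigma>\tau_i$. It then has at most $2\sigma+1\le(2+1/\tau_i)\sigma\le(4+\sqrt{L/d})\sigma$ of them, each used for time at most $3\cdot2^i$. Its items have duration at least $2^i$. By Lemma~\ref{lem:opt}(ii), all private bins together cost at most
\[
3\big(4+\sqrt{L/d}\big)\sum_{r\in\R}\norm{\size(r)}_\infty\cdot\ell(I(r))\le\big(12d+3\sqrt{dL}\big)\opt(\R).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:class}
There is a randomized clairvoyant algorithm for DVBP with competitive ratio $O(d+L/\log(2L))$.
\end{theorem}

We use the definitions of Section~\ref{sec:round} with $\eps=1/6$. Heavy items again get their own bins. Let $\gamma=2\sqrt L$. A light item belongs to \emph{class} $k$ if its duration is in $[\gamma^k,\gamma^{k+1})$, so there are $C\le1+L/\log\gamma$ classes. Each class has its own bins $1,2,\dots$.

When a light item $r$ arrives, let $P_r$ be the set of earlier items of its class that are still active, wherever they were placed. Let $V_r$ be the load of $P_r\cup\{r\}$. The quotas $x_{r,b}$ are the probabilities of the harmonic distribution $H(2V_r)$, so they depend only on the input. The algorithm draws a bin $b$ from this distribution, independently of all other draws. It places $r$ in $b$ if, for every $t\in I(r)$, bin $b$ is not blocked for $r$ with respect to $\{r'\in P_r:t\in I(r')\}$. Clairvoyance makes this test possible. If the test fails, $r$ is \emph{rejected} and gets a bin of its own.

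\begin{claim}\label{clm:class-fit}
The packing is feasible.
\end{claim}
\begin{proof}
Fix a class, a bin $b$ of this class, and a time $t$. We apply Lemma~\ref{lem:fit} to the list $R$ of items of the class that are active at $t$. For $r\in R$, the items of $R$ preceding $r$ are exactly those in $\{r'\in P_r:t\in I(r')\}$. This gives condition (b).

For condition (a), let $r$ be the last item of $R$ with $x_{r,b}>0$; if there is none, (a) is trivial. The items of $R$ up to and including $r$ have load at most $V_r$, and $V_r\le b/2$ by \eqref{eq:harmonic}. All quotas in $b$ are at most $1/b$. So the sum in (a) is at most $\frac12\one\le(1-2\eps)\one$.
\end{proof}

\begin{claim}\label{clm:reject}
A light item $r$ is rejected with probability at most $\norm{\size(r)}_1$.
\end{claim}
\begin{proof}
Condition on the bin $b$ drawn for $r$, and fix a type $u=(j,i)$ of $r$. Order $P_r$ by non-increasing departure time. Every set that appears in the test is a prefix in this order. In \eqref{eq:phi}, replace $z_{r',b}$ by the indicator that $b$ was drawn for $r'$. This can only increase the products, and it makes the factors independent with mean $1$. The prefix products then form a non-negative martingale that starts at $1$. By Doob's maximal inequality, the probability that one of them reaches $4^i$ is at most $4^{-i}\le\size(r)_j$. A union bound over the types of $r$ finishes the proof.
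\end{proof}

\begin{claim}\label{clm:class-cost}
The numbered bins of all classes together cost at most $18(C+4\gamma)\opt(\R)$.
\end{claim}
\begin{proof}
For $b\ge1$, let $S_b=\{t:\opt(\R,t)\ge b/18\}$. This is a finite union of intervals, and $\sum_b\ell(S_b)=18\,\opt(\R)$.

Suppose that an item $r$ of class $k$ is placed in bin $b$. By \eqref{eq:harmonic}, $b\le9\max\{1,V_r\}$. Every item of $P_r\cup\{r\}$ is active throughout at least one of the two intervals
\[
[a(r)-\gamma^k/2,\;a(r))\qquad\text{and}\qquad[a(r),\;a(r)+\gamma^k/2).
\]
So $\opt(\R,t)\ge\frac12\max\{1,V_r\}\ge b/18$ throughout one of them. It follows that $a(r)$ lies in the closure of a maximal interval $J$ of $S_b$ with $\ell(J)\ge\gamma^k/2$. The item departs at most $\gamma^{k+1}$ after the end of $J$. Hence the bins numbered $b$ cost at most
\[
\sum_J\ \sum_{0\le k<C:\ \gamma^k\le2\ell(J)}\big(\ell(J)+\gamma^{k+1}\big)\le\sum_J(C+4\gamma)\ell(J)=(C+4\gamma)\ell(S_b),
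\]
where we summed a geometric series using $\gamma\ge2$. Now sum over $b$.
\end{proof}

By \eqref{eq:heavy}, Claim~\ref{clm:reject} and Lemma~\ref{lem:opt}(ii), the heavy and rejected items have expected cost $O(d)\cdot\opt(\R)$. Since $C+4\gamma=O(L/\log(2L))$, Claims~\ref{clm:class-fit} and~\ref{clm:class-cost} complete the proof of Theorem~\ref{thm:class}.

\section{Lower Bounds on the Competitive Ratio of All Online Algorithms}\label{sec:lb}
We prove three lower bounds, all valid for randomized algorithms. The first matches the leading term of Theorem~\ref{thm:epoch}(ii). As in \cite{LTC14,KL15}, a few tiny long items keep most bins open. We combine this with a passage from randomized to fractional packings, in the spirit of \cite{ACR17}.

\begin{theorem}\label{thm:lb-mu}
Every randomized non-clairvoyant algorithm for DVBP has competitive ratio at least $c_d\mu$.
\end{theorem}
\begin{proof}
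From a $\rho$-competitive algorithm $\A$ we build a splitting algorithm. Fix $\eps\in(0,1)$, and let $\lambda=(1+\eps)/(1-\eps)$ and $q=\eps/(\mu d)$. Choose an integer $k\ge d$ with $(1-q)^k\le\eps$, and let $\sigma=\eps/k$. Cut each input vector into equal \emph{pieces} with coordinates at most $\sigma$, and present the pieces to $\A$ as items arriving at time $0$.

Suppose that the input so far has load $V$, and let $n_b$ be the number of pieces in bin $b$ of $\A$. Independently give each piece duration $\mu$ with probability $q$, and duration $1$ otherwise. The numbers $n_b$ are independent of the durations, because $\A$ is non-clairvoyant. So the expected cost of $\A$ is at least $\mu\,\E\sum_bg(n_b)$, where $g(n)=1-(1-q)^n$. The long pieces have expected load at most $qdV$. If we pack the short and the long pieces separately using Proposition~\ref{prop:offline}, the expected cost is at most
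\[
\frac V{1-\eps}+1+\mu\Big(\frac{qdV}{1-\eps}+1\Big)=\lambda V+\mu+1.
\]
Consequently,
\begin{equation}\label{eq:g}
\E\sum_bg(n_b)\le\frac\rho\mu(\lambda V+\mu+1).
\end{equation}

We divide the contents of each bin of $\A$ into \emph{compartments}. Each of the first $k$ pieces gets a compartment of capacity $\sigma$. The next piece opens a compartment of capacity $1$, which also takes all later pieces. For a bin with $n$ pieces, the total capacity is at most $(1+\eps)\min\{1,n/k\}$. This is at most $\lambda g(n)$, because $g$ is concave and increasing, with $g(0)=0$ and $g(k)\ge1-\eps$.

Finally we average over the random choices of $\A$. Name its bins in order of opening. A \emph{history} $h$ is a placement of a prefix of the pieces, and $p(h)$ is its probability. For each new piece, go through the finitely many histories $h$ of positive probability that end with this piece. If the piece opens a compartment of capacity $\kappa$ in $h$, reserve for that compartment the next free interval of length $\kappa p(h)$ on $[0,\infty)$. In every case, spread a $p(h)$ fraction of the piece uniformly over the interval of its compartment.

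The interval reserved in history $h$ holds $p(h)$ times the expected contents of its compartment, conditioned on $h$. This is at most $\kappa p(h)\one$. Therefore each unit interval $[b-1,b)$ is a feasible bin, and we have defined a splitting algorithm. It uses at most $1+\lambda\,\E\sum_bg(n_b)$ bins. By \eqref{eq:g}, it has ratio $\lambda^2\rho/\mu$. Letting $\eps\to0$ gives $c_d\le\rho/\mu$.
\end{proof}

The bound $\Omega(d/\log^2d)$ of \cite{ACKS13} already shows that the additive term $d$ in our upper bounds is necessary up to logarithms. The next construction removes the logarithms. It uses a hidden random solution, as in Halld\'orsson and Szegedy \cite{HS94}, and it chooses sizes by bisection, as in Balogh et al.\ \cite{BBDEL20}. Here and in Theorem~\ref{thm:lb-clair} we apply Yao's principle, so we fix a deterministic algorithm and draw the instance at random.

\begin{theorem}\label{thm:lb-d}
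Every randomized algorithm for DVBP has competitive ratio at least $\lfloor d/2\rfloor/6$, even if all items are known to have the active interval $[0,1)$.
\end{theorem}
\begin{proof}
Let $h=\lfloor d/2\rfloor$, which we may assume is positive, and let $N=2^{h-1}$. Take a complete binary tree with $2N$ leaves, ordered from left to right. In round $i=0,\dots,h-1$, each node $v$ of depth $i$ releases half as many items as there are leaves under it. So each round has $N$ items. After an item of $v$ has been packed, a fair coin gives it a \emph{home}. This is either the leftmost or the rightmost leaf under $v$ that has not yet been used as a home in this round. The first option always lies under the left child of $v$, and the second under the right child.

Before its coin is tossed, each item gets a \emph{key} in $[M]$, where $M=N2^N$. The nodes of depth $i$ start with disjoint ranges of $2^N-1$ consecutive integers, increasing from left to right. An item of $v$ takes the median of the current range of $v$. If its home is then the leftmost option, the range shrinks to the part above the key. Otherwise the range shrinks to the part below the key. As a result, within each round the keys are ordered in the same way as the homes.

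We use dimensions $i^+$ and $i^-$ for $0\le i<h$. Let $\xi=1/(3h)$. An item of round $i$, with node $v$ and key $\pi$, has the following size.
\begin{itemize}[leftmargin=*]
\item Its coordinates $i^+$ and $i^-$ are $1-\xi^{\pi}$ and $1-\xi^{M+1-\pi}$.
\item For $k<i$, let $\pi^+$ and $\pi^-$ be the largest and smallest keys among the items of round $k$ whose homes are under $v$. If there are no such items, let $\pi^+=0$ and $\pi^-=M+1$. Its coordinates $k^+$ and $k^-$ are $\xi^{\pi^+}/h$ and $\xi^{M+1-\pi^-}/h$.
\item All its other coordinates are $0$.
\end{itemize}
The size of an item does not depend on its own coin.

Items with the same home fit in one bin. Indeed, there is at most one of them from each round. Consider dimension $k^+$. If the set has an item from round $k$, with key $\pi$, then that item uses $1-\xi^\pi$ and each later item uses at most $\xi^\pi/h$. Otherwise each item uses at most $1/h$. Dimension $k^-$ is symmetric. Thus $\opt(\R)\le2N$.

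On the other hand, two items of the same round cannot share a bin, since both exceed $1/2$ in a common dimension. Also, an item of node $v$ cannot share a bin with an item of an earlier round $k$ whose home is not under $v$. The key $\pi$ of that earlier item satisfies $\pi>\pi^+$ or $\pi<\pi^-$. Since $\xi<1/h$, dimension $k^+$ or $k^-$ would overflow.

Now suppose that the algorithm puts an item of node $v$ in a non-empty bin. The first item of that bin comes from an earlier round, and its home is under a child of $v$. With probability $1/2$, the new home is under the other child. In that case the bin can never take another item, because no node of a later round lies above both homes. This happens at most once for each bin. If the algorithm uses $m$ bins, it makes $hN-m$ insertions into non-empty bins, so $\E[m]\ge\frac12\E[hN-m]$. Hence $\E[m]\ge hN/3$, and the competitive ratio is at least $h/6$.
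\end{proof}

The last construction releases items of geometrically increasing durations, as in \cite{AV19}. The adversary there stops in response to the algorithm's moves. Ours stops at random, which makes it oblivious and lets us spread the load evenly over the dimensions.

\begin{theorem}\label{thm:lb-clair}
Every randomized clairvoyant algorithm for DVBP has competitive ratio at least $\frac1{108}\min\{\sqrt{dL},\,L/\log(2L)\}$.
\end{theorem}
\begin{proof}
Let
\[
d'=\min\{d,L\},\qquad n=\Big\lceil\max\big\{\sqrt{L/d'},\,\log(2L)\big\}\Big\rceil,\qquad K=L/n,\qquad T=2^L.
\]
Then $K\ge\frac12\min\{\sqrt{dL},L/\log(2L)\}$, so it suffices to prove a lower bound of $K/54$.

At each time $t=0,\dots,T-1$, independently draw a uniform dimension $j_t\in[d']$ and a number $h_t\in\{0,\dots,L\}$ with $\Pr[h_t>i]=2^{-i}/n$ for $0\le i<L$. Release items $0,\dots,h_t-1$ in this order. Item $i$ has duration $2^i$. Its size is $1/n$ in dimension $j_t$ and $0$ elsewhere.

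We first bound the cost of the algorithm. We regard a bin that is reused after becoming empty as a new bin. Let $A_t$ be the number of non-empty bins after the departures and before the arrivals at time $t$. Let $B_t$ be the total usage time of the bins opened at time $t$. The cost equals $\sum_tB_t$. It is also at least $\sum_tA_t$, because all departures occur at integer times.

Condition on the input before time $t$ and on $j_t$. If $h_t=L$, then at least $L-nA_t$ of the new items go into bins opened at time $t$. Let $i$ be one of these items. The algorithm is online, so it places item $i$ in the same way when $h_t=i+1$. This event has probability at least $2^{-i-1}/n$, and it implies $B_t\ge2^i$. The events for different $i$ are disjoint. So the conditional expectation of $B_t$ is at least $(L-nA_t)/(2n)=(K-A_t)/2$. Summing $\E[A_t+2B_t]\ge K$ over $t$ gives
\begin{equation}\label{eq:lb-alg}
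\E[\cost(\A,\R)]\ge KT/3.
\end{equation}

We next bound the optimum. Fix an integer time $t$, and let $X_j$ be the number of active items that use dimension $j$. Throughout $[t,t+1)$, the optimum uses $\lceil\max_jX_j/n\rceil$ bins. For $j\in[d']$, write $X_j=\sum_{t'\le t}Y_{t'}$, where $Y_{t'}$ counts the items released at time $t'$. These variables are independent. Let $i$ be the least non-negative integer with $2^i>t-t'$. If $i\ge L$, then $Y_{t'}=0$. Otherwise $\Pr[Y_{t'}\ge k]\le2^{-(i+k-1)}/(nd')$ for all $k\ge1$, and so
\[
\E\big[(3/2)^{Y_{t'}}\big]=1+\frac12\sum_{k\ge1}(3/2)^{k-1}\Pr[Y_{t'}\ge k]\le1+\frac{2^{1-i}}{nd'}.
\]
Each value of $i$ arises from at most $2^i$ times $t'$. Hence $\E[(3/2)^{X_j}]\le e^{2L/(nd')}\le e^{2n}$. By Jensen's inequality and $\ln d'\le n$,
\[
\E\big[\max_jX_j\big]\le\frac{2n+\ln d'}{\ln(3/2)}\le8n.
\]
So the optimum uses at most $9$ bins in expectation at any time. All items depart before time $2T$, which gives $\E[\opt(\R)]\le18T$. Comparing with \eqref{eq:lb-alg} yields the ratio $K/54$.
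\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
We have shown that in non-clairvoyant DVBP the losses due to duration and dimension add. The optimal competitive ratio is $\Theta(\mu+d)$, and for fixed $d$ its leading term is $c_d\mu$. We have also determined the optimal randomized clairvoyant ratio up to a constant factor.

Three questions remain. The first is the deterministic clairvoyant ratio for $d<L<d\log^2d$, where our bounds differ by a factor of up to $O(\sqrt{\log d})$. The second is whether the non-clairvoyant ratio is $c_d\mu+O(d)$, as it is for $d=1$. The third concerns practice. Our constants are large, and Epoch Fit leaves much space unused by isolating the heavy items. It would be useful to have an $O(\mu+d)$-competitive algorithm that also does as well as Move To Front or First Fit on the workloads of \cite{MAMR23,LT26}.

\appendix
\section{Missing Proofs}
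\subsection{Proof of Proposition~\ref{prop:offline}}\label{app:offline}
Let the vectors be $\mathbf v_1,\dots,\mathbf v_n$, and let $m=\lfloor V/(1-d\sigma)\rfloor+1$. Consider the polytope
\[
z_{i,b}\ge0,\qquad\sum_{b=1}^mz_{i,b}=1\quad(i\in[n]),\qquad\sum_{i=1}^nz_{i,b}\mathbf v_i\le\frac Vm\one\quad(b\in[m]).
\]
It contains the point with all $z_{i,b}=1/m$, so it has a vertex. A vertex has at most $n+dm$ non-zero variables, and therefore it splits at most $dm$ vectors. Leave the unsplit vectors in their bins, and distribute the split ones so that each bin gets at most $d$ of them. Every bin then has load at most $V/m+d\sigma\le1$. \qed

\end{document}
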